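\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathscr K}
\newcommand{\sA}{\mathscr A}
\newcommand{\sL}{\mathscr L}
\newcommand{\So}{\mathscr S}
\newcommand{\Po}{\mathscr P}
\newcommand{\V}{\mathscr V}
\newcommand{\Ba}{\mathscr B_z^{(a)}}
\newcommand{\Ls}{(-\mathscr L)^s}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The extension problem with arbitrary drift]{The extension problem for nonlocal hypoelliptic operators with arbitrary drift}
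\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garofalo and Tralli solved in $L^p$, $1\le p<\infty$, the extension problem for the fractional powers of the hypoelliptic operators
\[
\sA=\tr(Q\nabla^2)+\langle BX,\nabla\rangle,\qquad \K=\sA-\p_t,
\]
under the assumption $\tr B\ge0$. We treat an arbitrary drift. Let $\beta_+$ and $\beta_-$ be the sums of the positive and of the negative parts of the real parts of the eigenvalues of $B$. We prove that their theorem holds in $L^p$ if and only if $p\beta_+\ge\beta_-$. Below this threshold we describe the Schwartz data which can still be extended. They satisfy explicit vanishing conditions on the Fourier transform, and these conditions are also sufficient when $B$ is diagonalizable. When $B$ is stable, no nonzero function in $L^p$ can be extended.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

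H\"ormander's 1967 paper \cite{Ho} on hypoellipticity begins with the operators
\begin{equation}\label{K0}
\K u=\sA u-\p_tu\overset{def}{=}\tr(Q\nabla^2u)+\langle BX,\nabla u\rangle-\p_tu,\qquad (X,t)\in\R^{N+1},
\end{equation}
where $Q=Q^\star\ge0$ and $B$ are constant real $N\times N$ matrices. They are hypoelliptic exactly when
\begin{equation}\label{Kt}
K(\tau)=\frac1\tau\int_0^\tau e^{vB}Qe^{vB^\star}dv>0\qquad\text{for all }\tau>0,
\end{equation}
and \eqref{Kt} is assumed throughout. The class contains the heat and Kolmogorov operators, for which $\tr B=0$. It also contains the Ornstein--Uhlenbeck operator $\Delta-\langle X,\nabla\rangle$ and the kinetic models with friction, for which $\tr B<0$.

Let $P_\tau$ be the semigroup of $\sA$, and let $P^\K_\tau u(X,t)=P_\tau(u(\cdot,t-\tau))(X)$. In \cite{GT} Garofalo and Tralli defined $(-\K)^s$, $0<s<1$, on the Schwartz class by Balakrishnan's formula
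\[
(-\K)^su=-\frac{s}{\Gamma(1-s)}\int_0^\infty\tau^{-1-s}\,[P^\K_\tau u-u]\,d\tau .
\]
Following Caffarelli and Silvestre \cite{CS} and Stinga and Torrea \cite{ST}, they set $a=1-2s$ and $\Ba=\p_{zz}+\frac az\p_z$, and constructed a solution of
\[
\K U+\Ba U=0\quad(z>0),\qquad U|_{z=0}=u,
\]
whose weighted normal derivative $z^a\p_zU$ converges, as $z\to0^+$, to a multiple of $(-\K)^su$. They did the same for $(-\sA)^s$. Their main results, \cite[Theorems 4.1, 4.2 and 5.5]{GT}, give the two boundary limits in $L^\infty$ for every $B$, and in $L^p$, $1\le p<\infty$, provided that
\begin{equation}\label{trace}
\tr B\ge0 .
\end{equation}
The case $\tr B<0$ is deferred to later work in \cite{GT}, and again in \cite{GThls}.

When \eqref{trace} holds the semigroups are contractive in $L^p$, and the problem is by now covered by abstract theory. Gal\'e, Miana and Stinga \cite{GMS} solved it for a class of operators which includes the generators of bounded semigroups. Meichsner and Seifert \cite{MS} proved existence and uniqueness for all densely defined sectorial operators, and identified the domain of the Dirichlet-to-Neumann map. Biswas and Stinga \cite{BS} treated powers of higher order. For Harnack inequalities connected with the extension of \cite{GT}, see \cite{GTfi} and \cite{Ny}. When $\tr B<0$ the $L^p$-spectrum of $\sA$ enters the right half-plane, see \cite{Me,FMPS}, and the abstract results do not apply. We know of no earlier $L^p$ result on the extension problem in this case.

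In this paper we determine exactly when the theorem of Garofalo and Tralli holds. Counting the eigenvalues $\lambda$ of $B$ with multiplicity, let
\[
\beta_+=\sum_{\Re\lambda>0}\Re\lambda,\qquad \beta_-=\sum_{\Re\lambda<0}|\Re\lambda| ,
\]
so that \eqref{trace} reads $\beta_+\ge\beta_-$. Our first main result, Theorem \ref{T:range}, states that the extension problem is solvable in $L^p$ for all Schwartz data, with both boundary limits in $L^p$, if and only if
\begin{equation}\label{sharp}
p\,\beta_+\ge\beta_- .
\end{equation}
This holds for $\K$ and for $\sA$, for every $B$ and every $s$, and the solution is unique. For data in $L^q\cap L^p$, $q\le p$, the exact condition is $p\beta_+\ge q\beta_-$, and we also identify the domain of the Dirichlet-to-Neumann map, see Theorem \ref{T:rough}.

When \eqref{sharp} fails one would like to know which data can still be extended. This is the subject of our second main result, Theorem \ref{T:data}. We introduce a space $\V_p$ of Schwartz functions whose Fourier transforms satisfy explicit vanishing conditions. For every $B$, a Schwartz function which has an extension in $L^p$, or whose fractional power is in $L^p$, belongs to $\V_p$. If $B$ is diagonalizable over $\mathbb C$, the converse holds as well. Three examples with $\tr B<0$ show what can happen.
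\begin{itemize}
\item[(1)] For $\sA=\p_{vv}+(2x-v)\p_v+v\p_x$, which describes a particle with friction at a potential barrier, the eigenvalues are $1$ and $-2$. Every Schwartz datum can be extended if $p\ge2$. If $1\le p<2$, it can be extended exactly when it has zero integral on every line parallel to the unstable direction $(v,x)=(1,1)$.
\item[(2)] For the Kolmogorov operator with friction $\sA=\p_{vv}-v\p_v+v\p_x$, a Schwartz datum can be extended in $L^p$ exactly when its Fourier transform vanishes for $|\xi_x|<p^{-1/2}$.
\item[(3)] For the Ornstein--Uhlenbeck and Smoluchowski--Kramers operators, the two examples named in \cite{GT} as excluded by \eqref{trace}, no nonzero function in $L^p$ can be extended. See Theorem \ref{T:stable}.
\end{itemize}

Jordan blocks do not affect \eqref{sharp}, but they limit our description of the individual data in two ways. A block with positive real part produces finitely many exceptional values of $p$, at which we only prove the necessity of $\V_p$. If there is a block on the imaginary axis, at the other values of $p$ we determine the extendable data in $C_0^\infty$, and the closure of the set of extendable Schwartz data. In both situations membership in $\V_p$ can really fail to be sufficient.

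The sufficiency of \eqref{sharp} is a short consequence of an ultracontractive estimate like the one in \cite{GTfi}. The main difficulty is to exclude cancellations in the Poisson integral of a datum which changes sign. We show that, along suitable characteristics in frequency space, the Poisson integral becomes a convolution on the line with a kernel which behaves like $\tau^{-1-s}$, and that membership in $L^p$ forces this convolution to be exponentially small on long intervals. Lemma \ref{L:moments} then shows that the convolved function vanishes. That lemma is in the spirit of the antilocality of fractional powers, see \cite{SG,Is}. We also use the fast decay of high derivatives in the stable directions, a device employed in \cite{MPP} to show that eigenfunctions are polynomials.

The paper is organized as follows. Section \ref{S:semi} studies the semigroups for large times. In Section \ref{S:ext} we formulate the extension problem in $L^p$, and prove uniqueness and a criterion for existence. Section \ref{S:obs} contains the necessary conditions. The main results are proved in Section \ref{S:solve}, and Section \ref{S:jordan} discusses Jordan blocks.

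\subsection{Notation}
We treat the two operators together. The triple $(\sL,T_\tau,n)$ stands either for $(\K,P^\K_\tau,N+1)$ or for $(\sA,P_\tau,N)$. In the second case the variable $t$ and its dual variable $\sigma$ are to be omitted. Functions are complex valued, $L^p=L^p(\R^n)$ with norm $\|\cdot\|_p$, and $\So=\So(\R^n)$. We write $(f,\vf)$ for the bilinear pairing of distributions and test functions, and
\[
\hat u(\xi,\sigma)=\int e^{-i\langle X,\xi\rangle-it\sigma}u(X,t)\,dXdt .
\]
Unless otherwise stated, $1\le p<\infty$, $0<s<1$ and $a=1-2s$. Diagonalizable means diagonalizable over $\mathbb C$. The letters $c,C$ denote positive constants which may change from line to line.

\section{The H\"ormander semigroup for large times}\label{S:semi}

Recall that $P_\tau f(X)$ is the integral of $f$ against the Gaussian measure with mean $e^{\tau B}X$ and covariance $2\tau K(\tau)$. The operators $T_\tau$ form a positive, strongly continuous semigroup on $L^p$, with norm at most $e^{-\tau\tr B/p}$. Its generator $\sL_p$ extends $\sL|_{\So}$. See \cite[Section 2]{GT}.

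Let $A=B^\star$. For $r\in\R$ we set
\[
G_r(\xi)=\int_0^r|Q^{1/2}e^{vA}\xi|^2dv,\qquad
\Phi_rF(\xi,\sigma)=e^{r(\tr B+i\sigma)+G_r(\xi)}F(e^{rA}\xi,\sigma).
\]
Since $G_{r+r'}(\xi)=G_r(\xi)+G_{r'}(e^{rA}\xi)$, the $\Phi_r$ form a group. The Gaussian formula for $P_\tau$ gives
\begin{equation}\label{FT}
\widehat{T_\tau u}=\Phi_{-\tau}\hat u,\qquad \tau\ge0 .
\end{equation}
It follows that for $\vf\in\So$ the orbit $\tau\mapsto T_\tau^\star\vf$ of the transposed semigroup is a $C^1$ map of $[0,\infty)$ into $\So$, with derivative $\sL^\star T^\star_\tau\vf=T^\star_\tau\sL^\star\vf$.

The class \eqref{K0} is invariant under linear changes of the variable $X$. We may therefore assume that
\[
B=\operatorname{diag}(B_+,B_0,B_-),\qquad X=(X_+,X_0,X_-)\in\R^{N_+}\times\R^{N_0}\times\R^{N_-},
\]
where the eigenvalues of the three blocks have positive, zero and negative real part. Any block may be absent. We write $X'=(X_0,X_-)$ and $B'=\operatorname{diag}(B_0,B_-)$, use the same notation for $\xi$ and $A$, and identify $\xi_0$ with $(0,\xi_0,0)$, $\xi'$ with $(0,\xi')$, and so on. For $r\ge0$,
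\begin{equation}\label{exp}
\|e^{-rA_+}\|+\|e^{rA_-}\|\le Ce^{-cr},\qquad \|e^{\pm rA_0}\|\le C(1+r)^N .
\end{equation}
We also take $B_+$ in real Jordan form. We denote by $\lambda_i>0$ the real part of the eigenvalue attached to the $i$-th coordinate of $X_+$, and for a multi-index $\alpha$ in these variables we put
\[
[\alpha]=\alpha_1\lambda_1+\dots+\alpha_{N_+}\lambda_{N_+}.
\]
If $N_+=0$ the only multi-index is $\alpha=0$. For $r\in\R$,
\begin{equation}\label{rows}
\text{the $i$-th row and the $i$-th column of $e^{rA_+}$ are }\ O\big((1+|r|)^Ne^{r\lambda_i}\big),
\end{equation}
and the polynomial factor can be dropped when $B_+$ is diagonalizable.

The large-time behaviour is best seen after a rescaling. We define
\[
S_rf(X,t)=f(X_+,e^{-rB'}X',t+r),\qquad H_r(\xi)=G_r(e^{-rA_+}\xi_+,\xi').
\]
The $S_r$ form a group, and a change of variables gives
\begin{equation}\label{Sr}
\|S_rf\|_p=e^{-r\beta_-/p}\|f\|_p,\qquad \widehat{S_rf}(\xi,\sigma)=e^{-r\beta_-+ir\sigma}\hat f(\xi_+,e^{rA'}\xi',\sigma).
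\end{equation}
From \eqref{Sr} and \eqref{FT} we obtain
\begin{align}
\Phi_r\hat f(\xi,\sigma)&=e^{r\beta_+}\big(e^{H_r}\widehat{S_rf}\big)(e^{rA_+}\xi_+,\xi',\sigma),\label{PhiS}\\
\widehat{S_\tau T_\tau u}(\xi,\sigma)&=e^{-\tau\beta_+}e^{-H_\tau(\xi)}\hat u(e^{-\tau A_+}\xi_+,\xi',\sigma).\label{ST}
\end{align}
If $\mathcal N_\tau$ is the Gaussian probability density on $\R^N$ with Fourier transform $e^{-H_\tau}$, then \eqref{ST} says that
\begin{equation}\label{conv}
S_\tau T_\tau u=\mathcal N_\tau*u^\tau,\qquad u^\tau(X,t)=u(e^{\tau B_+}X_+,X',t),
\end{equation}
the convolution being in $X$. By \eqref{exp},
\begin{equation}\label{Hup}
0\le H_r(\xi)\le C\big(|\xi_+|^2+(1+r)^{2N+1}|\xi_0|^2+|\xi_-|^2\big),\qquad r\ge0.
\end{equation}
The next lemma gives lower bounds. We write $K_\tau(\xi_0)=\langle K(\tau)\xi_0,\xi_0\rangle=G_\tau(\xi_0)/\tau$.

\begin{lemma}\label{L:cov}
There are $c,C,\tau_0>0$ such that for every $\tau\ge1$:
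\begin{itemize}
\item[(i)] $H_\tau(\xi)\ge c|\xi|^2$;
\item[(ii)] $\max_{0\le v\le\tau}|e^{vA_0}\xi_0|^2\le CK_\tau(\xi_0)$;
\item[(iii)] $H_\tau(\xi)\ge(\tau-\tau_0)K_\tau(\xi_0)+c|\xi|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{Kt} we have $G_1(\eta)\ge c\int_0^2|e^{vA}\eta|^2dv$. Taking $\eta=e^{jA}\xi$ and summing over the integers $0\le j\le\tau-1$, we find
\begin{equation}\label{Glow}
G_\tau(\xi)\ge c\int_0^\tau|e^{vA}\xi|^2dv .
\end{equation}
Hence $H_\tau(\xi)\ge c\int_0^1(|e^{-vA_+}\xi_+|^2+|e^{vA'}\xi'|^2)dv$, which gives (i).

Write $A_0$ as the sum of its semisimple part and its nilpotent part $M$. The semisimple part generates a bounded group, so $|e^{vA_0}\xi_0|$ is comparable to $|e^{vM}\xi_0|$. Now $e^{vM}\xi_0$ is a polynomial in $v$ of degree at most $N$. On such polynomials the maximum over $[0,\tau]$ is bounded by a constant times the quadratic mean over $[0,\tau]$, and by scaling the constant does not depend on $\tau$. Thus (ii) follows from \eqref{Glow}.

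Finally, let $\eta=(\xi_+,0,\xi_-)$ and expand $H_\tau(\xi_0+\eta)$. By (ii) and \eqref{exp} the mixed term is at most $CK_\tau(\xi_0)^{1/2}|\eta|$ in absolute value. Using (i) for $\eta$ we obtain
\[
H_\tau(\xi)\ge\tau K_\tau(\xi_0)-CK_\tau(\xi_0)^{1/2}|\eta|+c|\eta|^2\ge(\tau-C')K_\tau(\xi_0)+\tfrac c2|\eta|^2 .
\]
Since $K_\tau(\xi_0)\ge c|\xi_0|^2$ by (ii), this proves (iii).
\end{proof}

\begin{definition}
The \emph{dissipation rate} of $\xi_0\in\R^{N_0}$ is
\[
\rho(\xi_0)=\liminf_{\tau\to\infty,\ \eta\to\xi_0}K_\tau(\eta)\in[0,\infty],
\]
where the lower limit is taken jointly in $\tau$ and $\eta\in\R^{N_0}$. If $N_0=0$ we let $\rho=0$.
\end{definition}

\begin{lemma}\label{L:rho}
One has $\rho(0)=0$ and $\sup_{v\ge0}|e^{vA_0}\xi_0|^2\le C\rho(\xi_0)$. For $b>0$ the set $\{\rho\le b\}$ is compact, and it is the closure of $\{\rho<b\}$. If $B_0$ is diagonalizable, then $\rho$ is a positive definite quadratic form and $K_\tau\ge(1-C/\tau)\rho$.
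\end{lemma}

\begin{proof}
Clearly $\rho(0)=0$, and the inequality follows from Lemma \ref{L:cov}(ii). By its definition $\rho$ is lower semicontinuous and homogeneous of degree two, which gives the second assertion. If $B_0$ is diagonalizable, the coefficients of the form $\xi_0\mapsto|Q^{1/2}e^{vA}\xi_0|^2$ are trigonometric polynomials in $v$. Hence the coefficients of $K_\tau$ converge at the rate $O(1/\tau)$, and the limit form is $\rho$. Since $\rho\ge c|\xi_0|^2$, the last assertion follows.
\end{proof}

We close with a version of the ultracontractive estimate of \cite[Section 2.3]{GTfi}, in which the volume function is replaced by its exponential rate of growth.

\begin{lemma}\label{L:ultra}
For $1\le q\le p\le\infty$ and $\tau\ge1$,
\begin{equation}\label{ultra}
\|P_\tau f\|_{L^p(\R^N)}\le Ce^{\tau(\beta_-/p-\beta_+/q)}\|f\|_{L^q(\R^N)} .
\end{equation}
Moreover, there is a continuous seminorm $\vf\mapsto C_\vf$ on $\So$ such that
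\begin{equation}\label{local}
\int_{\R^n}|T_\tau u|\,|\vf|\le C_\vf\|u\|_p\qquad\text{for all }\tau\ge0,\ u\in L^p .
\end{equation}
\end{lemma}

\begin{proof}
The density $\mathcal N_\tau$ has integral one, and by Lemma \ref{L:cov}(i) it is bounded uniformly in $\tau\ge1$. So \eqref{ultra} follows from \eqref{conv}, \eqref{Sr} and Young's inequality. For $\tau\le1$, \eqref{local} follows from H\"older's inequality. For $\tau\ge1$, \eqref{ultra} gives $|T_\tau u(X,t)|\le C\|u(\cdot,t-\tau)\|_{L^p(\R^N)}$, and we apply H\"older's inequality in $t$.
\end{proof}

\section{The nonlocal operators and their extension problems in $L^p$}\label{S:ext}

As in \cite{ST,GT}, the Poisson kernel is built from
\[
g(z,\tau)=\frac{z^{2s}}{4^s\Gamma(s)}\,\tau^{-1-s}e^{-z^2/4\tau},
\]
which satisfies $\int_0^\infty g\,d\tau=1$ and $\p_\tau g=\Ba g$. With $\mathfrak c_s=2^{2s-1}\Gamma(s)/\Gamma(1-s)$ we have
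\begin{equation}\label{dg}
\mathfrak c_s\,z^a\p_zg(z,\tau)=\frac{\tau^{-1-s}}{\Gamma(1-s)}\Big(s-\frac{z^2}{4\tau}\Big)e^{-z^2/4\tau},\qquad\text{so that}\quad|z^a\p_zg|\le C\tau^{-1-s}.
\end{equation}

Let $u\in L^p$ and $\vf\in\So$. By \eqref{local} the function $\tau\mapsto(T_\tau u,\vf)$ is bounded, and so is its derivative $(T_\tau u,\sL^\star\vf)$. Whatever the drift, the formulas
\[
\Po_zu=\int_0^\infty g(z,\tau)T_\tau u\,d\tau,\qquad \Ls u=-\frac{s}{\Gamma(1-s)}\int_0^\infty\tau^{-1-s}[T_\tau u-u]\,d\tau
\]
therefore define tempered distributions. For $u\in\So$ they are the functions considered in \cite{GT}. An integration by parts in $\tau$ gives
\begin{equation}\label{weak}
\Ba(\Po_zu,\vf)=-(\Po_zu,\sL^\star\vf),\qquad z>0.
\end{equation}
Writing $\Po_zu-u=\int_0^\infty g\,[T_\tau u-u]\,d\tau$ and using \eqref{dg} and dominated convergence, we also find
\begin{equation}\label{weaklim}
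\Po_zu\to u,\qquad-\mathfrak c_s\,z^a\p_z\Po_zu\to\Ls u\qquad\text{in $\So'$ as }z\to0^+ .
\end{equation}

\begin{definition}\label{D:sol}
An \emph{$L^p$-extension} of $u\in L^p$ is a function $U\in C([0,\infty);L^p)$ such that
\[
\sL U+\Ba U=0\ \text{ in }\mathscr D'(\R^n\times(0,\infty)),\qquad U(0)=u,\qquad \|U(z)\|_p=o(z^{2s})\ \text{ as }z\to\infty.
\]
We call $u$ \emph{admissible} if it has an $L^p$-extension $U$, if $\Ls u\in L^p$, and if
\[
-\mathfrak c_s\lim_{z\to0^+}z^a\p_zU(z)=\Ls u\qquad\text{in }L^p .
\]
\end{definition}

By H\"ormander's theorem an $L^p$-extension is smooth in $\R^n\times(0,\infty)$. In this language, the $L^p$ theorem of \cite{GT} says that under \eqref{trace} every $u\in\So$ is admissible. We first show that the Poisson integral is the only candidate for an extension.

\begin{proposition}\label{P:unique}
Let $B$ be arbitrary. If $U$ is an $L^p$-extension of $u\in L^p$, then $U(z)=\Po_zu$ for all $z>0$.
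\end{proposition}

\begin{proof}
We may assume that $u$ and $U$ are real. Since $C_0^\infty$ is dense in $\So$, for every $\vf\in\So$ the identity \eqref{weak} holds in $\mathscr D'(0,\infty)$ with $U(z)$ in place of $\Po_zu$. Its right-hand side is continuous, so it holds classically. Fix a real $\vf\in\So$, put $\Po_0u=u$, and let
\[
v(z,\tau)=(U(z)-\Po_zu,T_\tau^\star\vf),\qquad z,\tau\ge0 .
\]
Then $v$ is continuous, $v(0,\cdot)=0$, and $\p_\tau v+\Ba v=0$ for $z>0$. By \eqref{local} and the semigroup property, $|v(z,\tau)|\le C_\vf(\|U(z)\|_p+\|u\|_p)$.

Given $\ve>0$, for every large $R$ we have $|v(R,\cdot)|\le\ve R^{2s}$. Let $M>0$ bound $|v|$ for $z\le R$, and for $\tau_1>0$ set
\[
w(z,\tau)=\ve z^{2s}+M\Big(2-\frac{z^2}{R^2}\Big)\exp\Big(\frac{(1+a)(\tau-\tau_1)}{2R^2}\Big).
\]
Then $\p_\tau w+\Ba w<0$, and $|v|\le w$ on the sides $z=0$, $z=R$ and $\tau=\tau_1$ of $[0,R]\times[0,\tau_1]$. At a maximum point of $\pm v-w$ outside these sides we would have $(\p_\tau+\Ba)(\pm v-w)\le0$, which is impossible. So $|v|\le w$ on the rectangle. Letting $\tau_1\to\infty$, $R\to\infty$ and $\ve\to0$, in this order, we obtain $v(\cdot,0)=0$.
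\end{proof}

Fix $\omega>|\tr B|$. The semigroup $e^{-\omega\tau}T_\tau$ is exponentially stable in $L^p$, so the power $(\omega-\sL_p)^s$ is classically defined. We denote its domain by $D^s_p$, and note that $\So\subset D(\sL_p)\subset D^s_p$. We will use the following case of \cite[Theorem 6.2]{MS}, stated in this form in \cite[Theorem 1.1(c)]{BS}: \emph{if $u\in L^p$ and $U^\omega(z)=\int_0^\infty g(z,\tau)e^{-\omega\tau}T_\tau u\,d\tau$, then $z^a\p_zU^\omega$ converges in $L^p$ as $z\to0^+$ if and only if $u\in D^s_p$.}

\begin{proposition}\label{P:exist}
Let $u\in L^p$, and suppose that
\[
\mathscr Mu\overset{def}{=}\int_1^\infty\tau^{-1-s}|T_\tau u|\,d\tau\in L^p .
\]
Then $U(z)=\Po_zu$ is an $L^p$-extension of $u$, and $u$ is admissible if and only if $u\in D_p^s$. In particular, if $u\in\So$ and $\sup_{\tau>0}\|T_\tau u\|_p<\infty$, then $u$ is admissible and $U$ is bounded in $L^p$.
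\end{proposition}

\begin{proof}
We write
\[
U(z)=\int_0^1g(z,\tau)T_\tau u\,d\tau+\frac{z^{2s}}{4^s\Gamma(s)}\int_1^\infty e^{-z^2/4\tau}\tau^{-1-s}T_\tau u\,d\tau .
\]
The first term is bounded in $L^p$. It tends to $u$ as $z\to0^+$, because $T_\tau$ is strongly continuous and $g(z,\cdot)$ concentrates at $\tau=0$. The last integral is dominated by $\mathscr Mu$, and tends to zero in $L^p$ as $z\to\infty$. Both terms are in $C^1((0,\infty);L^p)$ by dominated convergence. In view of \eqref{weak}, $U$ is an $L^p$-extension. Next,
\[
z^a\p_z(U-U^\omega)=\int_0^\infty z^a\p_zg(z,\tau)\,(1-e^{-\omega\tau})\,T_\tau u\,d\tau .
\]
Since $\int_0^\infty\tau^{-1-s}\min\{1,\tau\}|T_\tau u|\,d\tau\in L^p$, \eqref{dg} shows that this converges in $L^p$ as $z\to0^+$. So $z^a\p_zU$ converges in $L^p$ if and only if $u\in D^s_p$, and \eqref{weaklim} identifies the limit.
\end{proof}

\section{The obstructions to solvability}\label{S:obs}

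From now on we write
\[
\gamma=\frac{\beta_-}p-\beta_+,\qquad\gamma_\alpha=\gamma-[\alpha],
\]
so that \eqref{sharp} means $\gamma\le0$. For $u\in\So$ we consider the Taylor coefficients
\[
\hat u_\alpha(\xi',\sigma)=\frac1{\alpha!}\,\p_{\xi_+}^\alpha\hat u(0,\xi',\sigma).
\]
Up to a nonzero constant, $\hat u_\alpha$ is the Fourier transform of the moment $\int X_+^\alpha u\,dX_+$. If $N_+=0$, the only moment is $u$ itself.

\begin{definition}\label{D:V}
We denote by $\V_p$ the space of those $u\in\So$ such that, for every $\alpha$ with $[\alpha]<\gamma$, the function $\hat u_\alpha$ vanishes with all its derivatives on the set $\{(\xi_0,\xi_-,\sigma):\rho(\xi_0)<\gamma_\alpha\}$.
\end{definition}

This is a closed subspace of $\So$, which does not depend on $s$. If $\gamma\le0$ it equals $\So$. If $\gamma>0$ its elements have zero integral, since $\rho(0)=0$. When $N_0=0$ the definition reduces to
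\begin{equation}\label{mom}
\int_{\R^{N_+}}X_+^\alpha\,u(X_+,X',t)\,dX_+\equiv0\qquad\text{whenever}\quad p\,(\beta_++[\alpha])<\beta_- .
\end{equation}

We call $k\in L^1(0,\infty)$ a \emph{tail kernel} if it is smooth on $(1,\infty)$ and, for every $l\ge0$, $\tau^{1+s+l}k^{(l)}(\tau)$ has a finite nonzero limit as $\tau\to\infty$. We write $k*h(r)=\int_0^\infty k(\tau)h(r-\tau)d\tau$. The two examples we need are $g(z,\cdot)$ and $k_0(\tau)=\tau^{-1-s}\mathbf 1_{(1,\infty)}(\tau)$. For $u\in\So$ one has $\|T_\tau u-u\|_p\le C\tau$ on $[0,1]$, and therefore
\begin{equation}\label{tail}
\Ls u\in L^p\iff\int_0^\infty k_0(\tau)T_\tau u\,d\tau\in L^p .
\end{equation}

\begin{lemma}\label{L:moments}
Let $k$ be a tail kernel, $\delta>0$, $0<\theta<1$ and $R_j\to\infty$. Let $h_j,h$ be continuous functions on $\R$ with $h_j\to h$ pointwise. Suppose that, with $C$ independent of $j$,
\[
|h_j(r)|\le Ce^{-\delta|r|}\quad\text{for } r\le R_j,\qquad|k*h_j(r)|\le Ce^{-\delta R_j}\quad\text{for }\theta R_j\le r\le R_j .
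\]
Then $h\equiv0$.
\end{lemma}

\begin{proof}
Let $M_{l,j}=\frac1{l!}\int_{-\infty}^{R_j}(-v)^lh_j(v)dv$. Fix $m\ge0$, and let $r=xR_j$ with $x\in[\theta,1]$. In the integral $k*h_j(r)=\int_{-\infty}^rk(r-v)h_j(v)dv$ the region $|v|>r/2$ contributes $O(e^{-\delta r/2})$. For $|v|\le r/2$ we have
\[
k(r-v)=\sum_{l=0}^mk^{(l)}(r)\frac{(-v)^l}{l!}+O\big(r^{-2-s-m}|v|^{m+1}\big).
\]
We integrate against $h_j$, restore the exponentially small tails of the moments, and multiply by $R_j^{1+s}$. This gives
\[
\sum_{l=0}^m\big[R_j^{1+s+l}k^{(l)}(xR_j)\big]\,R_j^{-l}M_{l,j}=O(R_j^{-m-1}).
\]
The bracket converges to a nonzero multiple of $x^{-1-s-l}$. Taking $m+1$ distinct values of $x$, we obtain a linear system for the numbers $R_j^{-l}M_{l,j}$ whose matrix converges to an invertible matrix of Vandermonde type. Hence $M_{m,j}=O(R_j^{-1})$. By dominated convergence all the moments of $h$ vanish. Since $|h|\le Ce^{-\delta|r|}$, the Fourier transform of $h$ is analytic in a strip, and so $h\equiv0$.
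\end{proof}

The next lemma turns an $L^p$ bound into pointwise bounds in frequency space. We assume $N_-\ge1$ and let $\Omega=\{(\xi,\sigma):\xi_-\ne0\}$. The group $\Phi_r$ acts on $C^\infty(\Omega)$.

\begin{lemma}\label{L:point}
Let $u\in\So$, $k\in L^1(0,\infty)$ and $W=\int_0^\infty k(\tau)T_\tau u\,d\tau$. Locally uniformly in $\Omega$, for every multi-index $\kappa$:
\begin{itemize}
\item[(i)] $\p^\kappa\Phi_{-\tau}\hat u=O(e^{-\tau})$ for $\tau\ge0$. In particular $\hat W=\int_0^\infty k(\tau)\Phi_{-\tau}\hat u\,d\tau$ in $C^\infty(\Omega)$;
\item[(ii)] if $W\in L^p$ and $\ve>0$, then $\p^\kappa\widehat{S_rW}=O(e^{-r(\beta_-/p-\ve)})$ for $r\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $r\ge0$ and put $L_v=\operatorname{diag}(e^{-vA_+},e^{(r-v)A'})$. By \eqref{FT} and \eqref{Sr},
\[
\widehat{S_rT_\tau u}(\xi,\sigma)=e^{-\tau\beta_++(\tau-r)(\beta_--i\sigma)}\exp\Big(-\int_0^\tau|Q^{1/2}L_v\xi|^2dv\Big)\,\hat u(L_\tau\xi,\sigma).
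\]
Let $y=\max\{\tau-r,0\}$. Then $\tau$ and $|\tau-r|$ are at most $r+y$, the first factor has modulus at most $e^{\beta_-y}$, and $\|L_v\|\le C(1+r)^Ne^{Cy}$ for $0\le v\le\tau$. On a compact subset of $\Omega$ we also have $1+|L_\tau\xi|\ge ce^{cy}$. The rapid decay of $\hat u$ and of its derivatives therefore absorbs every power of $e^y$, and on that compact set
\begin{equation}\label{crude}
|\p^\kappa\widehat{S_rT_\tau u}|\le C_\kappa(1+r)^{C_\kappa}e^{-y}\qquad\text{for all }r,\tau\ge0 .
\end{equation}
The case $r=0$ is (i).

Let $\chi\in C_0^\infty(\Omega)$ and $F_r=\chi\,\widehat{S_rW}$, and denote by $\|\cdot\|_{(m)}$ the $L^2$-Sobolev norm of order $m$. By \eqref{crude}, $\|F_r\|_{(M)}\le C_M(1+r)^{C_M}$ for every $M$. The inverse Fourier transform of $F_r$ is $\check\chi*S_rW$, so by \eqref{Sr}
\[
\|F_r\|_{(-n)}\le C\|\check\chi*S_rW\|_\infty\le Ce^{-r\beta_-/p}\|W\|_p .
\]
For fixed $m$ we interpolate, $\|F_r\|_{(m)}\le\|F_r\|_{(-n)}^{1-\vartheta}\|F_r\|_{(M)}^{\vartheta}$ with $\vartheta=\frac{m+n}{M+n}$. Taking $M$ large and using the Sobolev embedding, we obtain (ii).
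\end{proof}

We can now prove the necessary condition. It requires no assumption on $B$ or $p$.

\begin{theorem}\label{T:nec}
Let $u\in\So$. If $\Po_zu\in L^p$ for some $z>0$, or if $\Ls u\in L^p$, then $u\in\V_p$.
\end{theorem}

\begin{proof}
We may assume $\gamma>0$, so that $N_-\ge1$. In view of \eqref{tail}, in both cases there is a tail kernel $k$ such that $W=\int_0^\infty k(\tau)T_\tau u\,d\tau\in L^p$.

Fix $\alpha$ and $\zeta\in\R^{N_0}$ with $\rho(\zeta)<\gamma_\alpha$. Choose $R_j\ge1$ with $R_j\to\infty$, and $\eta_j\to\zeta$, such that $K_{R_j}(\eta_j)\to\rho(\zeta)$. By Lemma \ref{L:cov}(ii),
\begin{equation}\label{orbit}
|e^{rA_0}\eta_j|\le C,\qquad G_r(\eta_j)\le Cr\qquad\text{for }0\le r\le R_j .
\end{equation}
We introduce the quadratic form
\[
E(\xi')=\int_0^\infty\big(|Q^{1/2}e^{vA}\xi'|^2-|Q^{1/2}e^{vA}\xi_0|^2\big)dv .
\]
The integral converges by \eqref{exp}, the restriction of $E$ to $\{\xi_0=0\}$ is positive definite by \eqref{Kt}, and
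\begin{equation}\label{E}
G_r(\xi')=G_r(\xi_0)+E(\xi')-E(e^{rA'}\xi').
\end{equation}
Let $F=e^{-E}\hat u$. Fix a multi-index $\mu$ in the variables $\xi_0$, and put $m=|\alpha|+|\mu|$. Let $\nu$ be any multi-index in the variables $\xi_-$ of length $J$, where $J>m$ is chosen below. Fix also $\xi_-\neq0$ and $\sigma$. For $\Psi\in C^\infty(\Omega)$ we define
\[
\Lambda_j(\Psi)=\p_{\xi_+}^\alpha\p_{\xi_0}^\mu\p_{\xi_-}^\nu\big(e^{-E}\Psi\big)(0,\eta_j,\xi_-,\sigma),\qquad h_j(r)=\Lambda_j(\Phi_r\hat u).
\]
Then $h_j\to h$ pointwise, where $h$ is defined in the same way with $\zeta$ in place of $\eta_j$. By Lemma \ref{L:point}(i) and the group property,
\begin{equation}\label{khW}
k*h_j(r)=\Lambda_j(\Phi_r\hat W).
\end{equation}
We verify the two hypotheses of Lemma \ref{L:moments}.

\emph{Step 1: decay of $h_j$.} For $r\le0$ we have $|h_j(r)|\le Ce^{r}$ by Lemma \ref{L:point}(i). Let $0\le r\le R_j$. By \eqref{E},
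\[
e^{-E(\xi')}\Phi_r\hat u(\xi,\sigma)=e^{r(\tr B+i\sigma)}\,e^{G_r(\xi)-G_r(\xi')+G_r(\xi_0)}\,F(e^{rA}\xi,\sigma).
\]
The quadratic form in the second exponential has coefficients $O(e^{Cr})$, and it equals $G_r(\xi_0)$ when $\xi_+=0$. Applying $\p_{\xi_+}^\alpha\p_{\xi_0}^\mu$ and setting $\xi_+=0$, we thus obtain
\[
e^{G_r(\xi_0)}\sum_{|\kappa|\le m}\pi_{\kappa,r}(\xi')\,(\p_\xi^\kappa F)(0,e^{rA_0}\xi_0,e^{rA_-}\xi_-,\sigma),
\]
where the $\pi_{\kappa,r}$ are polynomials of degree at most $m$ with coefficients $O(e^{C_1r})$. When we apply $\p_{\xi_-}^\nu$, in every nonzero term at least $J-m$ derivatives fall on $\p_\xi^\kappa F$. Each of them produces a factor $O(e^{-cr})$, by \eqref{exp}. At $\xi_0=\eta_j$ the argument of $F$ stays in a compact set by \eqref{orbit}. Using the second bound in \eqref{orbit} as well, we find
\[
|h_j(r)|\le Ce^{(C_2-c(J-m))r},
\]
where $C_2$ and $c$ do not depend on $J$, $\xi_-$ or $\sigma$. We fix $J$ so that $c(J-m)\ge C_2+1$. Then $|h_j(r)|\le Ce^{-|r|}$ for all $r\le R_j$.

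\emph{Step 2: smallness of $k*h_j$.} Let $0\le r\le R_j$. We insert \eqref{PhiS} in \eqref{khW}. By \eqref{rows} and \eqref{Hup},
\[
|k*h_j(r)|\le C(1+r)^Ce^{r(\beta_++[\alpha])}\,e^{G_r(0,\eta_j,\xi_-)}\max_{|\kappa|\le m+J}\big|\p^\kappa\widehat{S_rW}(0,\eta_j,\xi_-,\sigma)\big| .
\]
Let $\ve>0$. By \eqref{E} and \eqref{orbit}, for $j$ large,
\[
G_r(0,\eta_j,\xi_-)\le G_{R_j}(\eta_j)+C\le R_j(\rho(\zeta)+\ve).
\]
Lemma \ref{L:point}(ii) now gives
\[
|k*h_j(r)|\le C\exp\big(R_j(\rho(\zeta)+\ve)-r(\gamma_\alpha-2\ve)\big).
\]
Since $\rho(\zeta)<\gamma_\alpha$, we can choose $\ve$ small and $\theta<1$ close to $1$ so that the right-hand side is at most $Ce^{-\delta R_j}$ on $[\theta R_j,R_j]$, for some $\delta\in(0,1)$.

\emph{Step 3: conclusion.} Lemma \ref{L:moments} yields $h(0)=0$. This holds for every $\nu$ of length $J$, every $\xi_-\ne0$ and every $\sigma$. Hence the smooth function
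\[
\xi_-\longmapsto\p_{\xi_+}^\alpha\p_{\xi_0}^\mu F(0,\zeta,\xi_-,\sigma)
\]
is a polynomial. It tends to zero at infinity, because $\hat u\in\So$ and $E(\zeta,\cdot)$ is bounded below. So it vanishes identically. As $\mu$ is arbitrary, $e^{-E}\hat u_\alpha$ vanishes with all its derivatives on $\{\xi_0=\zeta\}$, and the same is true of $\hat u_\alpha$.
\end{proof}

For a stable drift $\V_p=\{0\}$. In this case no regularity or decay of the datum is needed.

\begin{theorem}\label{T:stable}
Suppose that all the eigenvalues of $B$ have negative real part, and let $u\in L^p$. If $u$ has an $L^p$-extension, or if $\Ls u\in L^p$, then $u=0$.
\end{theorem}

\begin{proof}
Here $\Omega=\{\xi\ne0\}$. Fix $\chi\in C_0^\infty(\Omega)$, and for $f\in\So'$ put
\[
h_f(r)=(\Phi_r\hat f,\chi)=(\widehat{S_rf},e^{G_r}\chi).
\]
For $r\ge-1$ the functions $e^{G_r}\chi$ are bounded in $\So$. For $r\le-1$ we have $G_r(\xi)\le-G_1(e^{rA}\xi)\le-ce^{c|r|}$ on the support of $\chi$, so as $r\to-\infty$ they tend to zero in $\So$ faster than any exponential. By \eqref{Sr}, if $f\in L^p$ then
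\[
|h_f(r)|\le Ce^{-|r|\beta_-/p},\qquad r\in\R.
\]
The same bound holds for $h_f'$. Indeed the generator of $\Phi_r$ is a differential operator, so $h_f'$ has the same form as $h_f$, with another $\chi$.

By \eqref{FT}, $h_{T_\tau u}(r)=h_u(r-\tau)$. If $u$ has an $L^p$-extension, then $\Po_1u\in L^p$ by Proposition \ref{P:unique}, and $g(1,\cdot)*h_u=h_{\Po_1u}$ decays exponentially. If $\Ls u\in L^p$, then $\int_0^\infty\tau^{-1-s}[h_u(r-\tau)-h_u(r)]d\tau$ decays exponentially, and by the bounds on $h_u$ and $h_u'$ so does $k_0*h_u$. In both cases Lemma \ref{L:moments}, with $h_j=h_u$, gives $(\hat u,\chi)=h_u(0)=0$. Thus $\hat u$ is supported in $\{\xi=0\}$. After testing in $t$, this makes $u$ a polynomial in $X$ which belongs to $L^p(\R^N)$. Hence $u=0$.
\end{proof}

\section{Solving the extension problem}\label{S:solve}

We are ready for our first main result.

\begin{theorem}\label{T:range}
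Assume \eqref{Kt}, and let $\sL$ be $\K$ or $\sA$. For $0<s<1$ and $1\le p<\infty$ the following are equivalent:
\begin{itemize}
\item[(i)] $p\beta_+\ge\beta_-$;
\item[(ii)] every $u\in\So$ is admissible;
\item[(iii)] some $u\in\So$ with $\int u\ne0$ has an $L^p$-extension;
\item[(iv)] $\Ls u\in L^p$ for some $u\in\So$ with $\int u\ne0$.
\end{itemize}
When they hold, the extension of $u\in\So$ is unique, equals $\Po_zu$, and is bounded in $L^p$.
\end{theorem}

\begin{proof}
If (i) holds, \eqref{ultra} with $q=1$, applied for each fixed $t$, shows that $\sup_\tau\|T_\tau u\|_p<\infty$ for $u\in\So$. Propositions \ref{P:exist} and \ref{P:unique} give (ii) and the last assertion. Clearly (ii) implies (iii) and (iv). By Proposition \ref{P:unique} and Theorem \ref{T:nec}, each of (iii) and (iv) implies that $\V_p$ contains a function with nonzero integral. This forces $\gamma\le0$.
\end{proof}

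The next theorem removes the smoothness and the rapid decay of the datum. Its case $q=p$ explains the role of \eqref{trace}: that is the exact condition under which \emph{every} function in $L^p$ can be extended.

\begin{theorem}\label{T:rough}
Let $1\le q\le p<\infty$. Every $u\in L^q\cap L^p$ has an $L^p$-extension if and only if
\[
p\,\beta_+\ge q\,\beta_- .
\]
In this case, a function $u\in L^q\cap L^p$ is admissible if and only if $u\in D^s_p$.
\end{theorem}

\begin{proof}
If $p\beta_+\ge q\beta_-$, then \eqref{ultra} gives
\[
\|\mathscr Mu(\cdot,t)\|_{L^p(\R^N)}\le C\int_0^\infty k_0(\tau)\|u(\cdot,t-\tau)\|_{L^q(\R^N)}d\tau .
\]
Since $k_0\in L^1\cap L^\infty$, Young's inequality in $t$ yields $\|\mathscr Mu\|_p\le C\|u\|_q$, and Proposition \ref{P:exist} applies.

Conversely, suppose that every $u\in L^q\cap L^p$ has an $L^p$-extension. By Proposition \ref{P:unique}, $\Po_1$ maps $L^q\cap L^p$ into $L^p$. Its graph is closed by \eqref{local}, so it is bounded. Let $u_r$ be the indicator function of the set
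\[
\{|e^{-rB_+}X_+|\le L,\ |X'|\le r^{N+1},\ |t|\le L\},
\]
and let $r\le\tau\le r+1$. By \eqref{Hup}, the variance of $\mathcal N_\tau$ is $O(1)$ in $X_+$ and $O(r^{2N+1})$ in $X'$. By \eqref{conv} and Chebyshev's inequality, given a ball of $\R^n$ we can fix $L$ so that $S_\tau T_\tau u_r\ge\frac12$ on it for all large $r$. Choosing the ball large enough, we obtain $S_rT_\tau u_r=S_{r-\tau}S_\tau T_\tau u_r\ge\frac12$ on the unit ball. By positivity, $S_r\Po_1u_r\ge cr^{-1-s}$ there. Now \eqref{Sr} gives
\[
c\,r^{-1-s}e^{r\beta_-/p}\le\|\Po_1u_r\|_p\le C(\|u_r\|_q+\|u_r\|_p)\le Cr^Ce^{r\beta_+/q}.
\]
Letting $r\to\infty$ we conclude that $\beta_-/p\le\beta_+/q$.
\end{proof}

We turn to the converse of Theorem \ref{T:nec}. We call $p$ \emph{exceptional} if $B_+$ is not diagonalizable and $\gamma=[\alpha]$ for some $\alpha\ne0$. Since $\gamma\le\beta_-$, there are at most finitely many exceptional exponents. For $[\alpha]<\gamma$ we let $Z_\alpha=\{\rho\le\gamma_\alpha\}$. By Lemma \ref{L:rho}, if $u\in\V_p$ then all the derivatives of $\hat u_\alpha$ vanish for $\xi_0\in Z_\alpha$.

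\begin{lemma}\label{L:bounded}
Let $u\in\V_p$, with $p$ not exceptional. Suppose that either
\begin{itemize}
\item[(a)] $B_0$ is diagonalizable or absent; or
\item[(b)] for each $\alpha$ with $[\alpha]<\gamma$, $\hat u_\alpha$ vanishes for $\xi_0$ in an open neighbourhood $O_\alpha$ of $Z_\alpha$.
\end{itemize}
Then $\sup_{\tau>0}\|T_\tau u\|_p<\infty$.
\end{lemma}

\begin{proof}
It suffices to consider large $\tau$. By \eqref{Sr} and \eqref{ST},
\[
\|T_\tau u\|_p=e^{\gamma\tau}\big\|\mathscr F^{-1}\big[e^{-H_\tau}\hat u(e^{-\tau A_+}\xi_+,\xi',\sigma)\big]\big\|_p,
\]
where $\mathscr F^{-1}$ is the inverse Fourier transform. Choose $M\ge1$ such that $[\alpha]>\gamma$ whenever $|\alpha|=M$. By Taylor's formula, $\hat u=\sum_{|\alpha|\le M}\xi_+^\alpha F_\alpha$, where $F_\alpha=\hat u_\alpha$ for $|\alpha|<M$, and every derivative of every $F_\alpha$ is bounded by $C(1+\sigma^2)^{-1}$. By \eqref{rows},
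\[
(e^{-\tau A_+}\xi_+)^\alpha=\sum_{|\alpha'|=|\alpha|}b_{\alpha\alpha'}(\tau)\,\xi_+^{\alpha'},\qquad|b_{\alpha\alpha'}(\tau)|\le C\tau^{N|\alpha|}e^{-[\alpha]\tau},
\]
without the power of $\tau$ if $B_+$ is diagonalizable. So we must bound the finitely many products $e^{\gamma\tau}|b_{\alpha\alpha'}(\tau)|\,I_{\alpha\alpha'}(\tau)$, where
\[
I_{\alpha\alpha'}(\tau)=\big\|\mathscr F^{-1}\big[e^{-H_\tau}\xi_+^{\alpha'}F_\alpha(e^{-\tau A_+}\xi_+,\xi',\sigma)\big]\big\|_p .
\]
The elementary inequality $\|\mathscr F^{-1}\Psi\|_p\le C\sum_{|\kappa|\le n+1}\|\p^\kappa\Psi\|_1$, together with \eqref{Hup} and Lemma \ref{L:cov}(iii), gives
\begin{equation}\label{I}
I_{\alpha\alpha'}(\tau)\le C\tau^{C_0}\max_{|\kappa|\le n+1}\ \sup_{\xi,\sigma}\ (1+\sigma^2)\,e^{-(\tau-\tau_0)K_\tau(\xi_0)}|\p^\kappa F_\alpha(\xi,\sigma)|
\end{equation}
with a fixed exponent $C_0$. There are three cases.

\emph{Case $[\alpha]>\gamma$.} By \eqref{I} the product is $O(\tau^Ce^{(\gamma-[\alpha])\tau})$, which is bounded.

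\emph{Case $[\alpha]=\gamma$.} Here $F_\alpha=\hat u_\alpha$, and $e^{\gamma\tau}b_{\alpha\alpha'}(\tau)$ is bounded because $p$ is not exceptional. With $c$ as in Lemma \ref{L:cov}(i) we write
\[
e^{-H_\tau}\xi_+^{\alpha'}\hat u_\alpha=e^{-(H_\tau-c|\xi|^2)}\cdot\big[e^{-c|\xi|^2}\xi_+^{\alpha'}\hat u_\alpha\big].
\]
The first factor is the Fourier transform of a probability measure, and the second is a fixed function in $\So$. So $I_{\alpha\alpha'}$ is bounded.

\emph{Case $[\alpha]<\gamma$.} Again $F_\alpha=\hat u_\alpha$. It is enough to show that the supremum in \eqref{I} is $O(\tau^{-L}e^{-\gamma_\alpha\tau})$ for every $L$. If $N_0=0$, then $\hat u_\alpha\equiv0$ and there is nothing to prove.

Under (a), Lemma \ref{L:rho} gives $(\tau-\tau_0)K_\tau\ge(\tau-\tau_1)\rho$ for some $\tau_1$. For $\xi_0$ outside the ellipsoid $Z_\alpha$ put $y=\rho(\xi_0)-\gamma_\alpha>0$. Radial projection shows that $\operatorname{dist}(\xi_0,Z_\alpha)\le Cy$. By Taylor's formula in $\xi_0$ we then have $(1+\sigma^2)|\p^\kappa\hat u_\alpha|\le C_Ly^L$. The supremum is therefore at most
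\[
C_L\sup_{y>0}y^Le^{-(\tau-\tau_1)(\gamma_\alpha+y)}\le C_L'\,\tau^{-L}e^{-\gamma_\alpha\tau}.
\]

Under (b), there is $\ve>0$ such that $K_\tau\ge\gamma_\alpha+\ve$ outside $O_\alpha$ for all large $\tau$. Otherwise there would be $\tau_j\to\infty$ and $\eta_j\notin O_\alpha$ with $K_{\tau_j}(\eta_j)\le\gamma_\alpha+1/j$. By Lemma \ref{L:cov}(ii) the $\eta_j$ would be bounded, and a limit point would lie in $Z_\alpha\setminus O_\alpha$, which is empty. So the supremum is $O(e^{-(\gamma_\alpha+\ve)\tau})$.
\end{proof}

The following is our second main result.

\begin{theorem}\label{T:data}
Assume \eqref{Kt}, let $\sL$ be $\K$ or $\sA$, and let $0<s<1$. Suppose that $p\in[1,\infty)$ is not exceptional. If $B_0$ is diagonalizable or absent, then for $u\in\So$ the following are equivalent:
\begin{itemize}
\item[(i)] $u$ is admissible;
\item[(ii)] $u$ has an $L^p$-extension;
\item[(iii)] $\Ls u\in L^p$;
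\item[(iv)] $u\in\V_p$;
\item[(v)] $\sup_{\tau>0}\|T_\tau u\|_p<\infty$.
\end{itemize}
In particular, when $B$ is diagonalizable this holds for every $p\in[1,\infty)$.

For arbitrary $B_0$, the five properties are equivalent for $u\in C_0^\infty(\R^n)$, and they amount to the moment conditions \eqref{mom}. Furthermore, $\V_p$ is the closure in $\So$ of the set of admissible Schwartz functions.
\end{theorem}

\begin{proof}
For every $B$, (v) implies (i) by Proposition \ref{P:exist}, and (i) implies (ii) and (iii). Each of (ii) and (iii) implies (iv), by Proposition \ref{P:unique} and Theorem \ref{T:nec}. If $B_0$ is diagonalizable or absent, (iv) implies (v) by Lemma \ref{L:bounded}(a).

Let now $B_0$ be arbitrary. If $u\in C_0^\infty\cap\V_p$ and $[\alpha]<\gamma$, then $\hat u_\alpha$ is real analytic and vanishes to infinite order at the origin. Hence $\hat u_\alpha\equiv0$, which is \eqref{mom}. Conversely, \eqref{mom} implies (v) by Lemma \ref{L:bounded}(b).

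It remains to approximate a given $u\in\V_p$ by admissible functions. For $[\alpha]<\gamma$ and $0<\delta<1$ choose $\chi_{\alpha,\delta}\in C_0^\infty(\R^{N_0})$ equal to $1$ near $Z_\alpha$, supported in the $\delta$-neighbourhood of $Z_\alpha$, and with $\p^\mu\chi_{\alpha,\delta}=O(\delta^{-|\mu|})$. Let $\psi\in C_0^\infty(\R^{N_+})$ be equal to $1$ near $0$, and define $u^{(\delta)}$ by
\[
\widehat{u^{(\delta)}}=\hat u-\sum_{[\alpha]<\gamma}\psi(\xi_+)\,\xi_+^\alpha\,\chi_{\alpha,\delta}(\xi_0)\,\hat u_\alpha(\xi',\sigma).
\]
For $[\alpha]<\gamma$ its Taylor coefficients are $(1-\chi_{\alpha,\delta})\hat u_\alpha$, so $u^{(\delta)}$ is admissible by Lemma \ref{L:bounded}(b). Since $\hat u_\alpha$ is a Schwartz function which vanishes to infinite order for $\xi_0\in Z_\alpha$, Taylor's formula shows that every Schwartz seminorm of $\chi_{\alpha,\delta}\hat u_\alpha$ is $O(\delta)$. Hence $u^{(\delta)}\to u$ in $\So$ as $\delta\to0$.
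\end{proof}

Examples (1) and (2) of the introduction follow at once. In (1) we have $N_0=0$, $[\alpha]=\alpha$ and $\gamma=\frac2p-1$, so for $1\le p<2$ only $\alpha=0$ occurs in \eqref{mom}. In (2) we have $N_+=0$ and $\gamma=1/p$. The coordinates $X_0=x+v$, $X_-=v$ give $\xi_0=\xi_x$ and $\rho(\xi_0)=\xi_0^2$.

\section{The role of Jordan blocks}\label{S:jordan}

In this last section we show that neither restriction in the first part of Theorem \ref{T:data} can be removed. We begin with the blocks on the imaginary axis.

\begin{proposition}
If $p\beta_+<\beta_-$ and $B_0$ is not diagonalizable, then there is $u\in\V_p$ with $\Ls u\notin L^p$.
\end{proposition}

\begin{proof}
Suppose not. By \eqref{tail} and the closed graph theorem, the map $u\mapsto W[u]=\int_0^\infty k_0(\tau)T_\tau u\,d\tau$ is continuous from $\V_p$ to $L^p$. The set $Y$ of those $\xi_0$ for which $\sup_{v\ge0}|e^{vA_0}\xi_0|<\infty$ is a proper subspace of $\R^{N_0}$, and $\rho=\infty$ outside $Y$ by Lemma \ref{L:rho}. Fix $\zeta\notin Y$ and a nonnegative $\psi\in C_0^\infty(\R^N)$, supported in $\{\xi_0\notin Y\}$ and equal to $1$ near $(0,\zeta,0)$. For large $r$ put $\delta=r^{-N-1}$ and
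\[
u_r(X,t)=f_r(X)e^{-t^2},\qquad\hat f_r(\xi)=\psi(\xi_+,\xi_0/\delta,\xi_-).
\]
Then $u_r\in\V_p$, and its Schwartz seminorms grow polynomially in $r$. So $\|W[u_r]\|_p\le Cr^C$.

Let $\vf=e^{-|X|^2-t^2}$. The Fourier transforms in $X$ of $\vf$ and of $S_rT_\tau u_r$ are nonnegative, so $(S_rT_\tau u_r,\vf)\ge0$ for every $\tau$. Let $r\le\tau\le r+1$. By \eqref{ST} and \eqref{Hup}, the Fourier transform in $X$ of $S_\tau T_\tau u_r$ is at least $ce^{-r\beta_+}e^{-t^2}$ on the set $\{|\xi_\pm|\le c,\ |\xi_0-\delta\zeta|\le c\delta\}$. Applying $S_{r-\tau}$, we find $(S_rT_\tau u_r,\vf)\ge c\,\delta^{N_0}e^{-r\beta_+}$. Therefore, by \eqref{Sr},
\[
c\,r^{-1-s}\delta^{N_0}e^{-r\beta_+}\le(S_rW[u_r],\vf)\le Cr^Ce^{-r\beta_-/p}.
\]
For large $r$ this contradicts $p\beta_+<\beta_-$.
\end{proof}

At an exceptional exponent the answer can depend on $s$, so no condition which is independent of $s$ can characterize the data there.

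\begin{proposition}
In $\R^3$, with $X=(x_1,x_2,y)$, let
\[
\sA=\Delta+(x_1+x_2)\p_{x_1}+x_2\p_{x_2}-6y\p_y,\qquad u(X)=x_2e^{-|X|^2}.
\]
Then $u\in\V_2$, and $(-\sA)^su\in L^2$ if and only if $s>\frac12$.
\end{proposition}

\begin{proof}
Here $\beta_+=2$, $\beta_-=6$, and $\gamma=1$ for $p=2$. Since $\int u\,dx_1dx_2\equiv0$, we have $u\in\V_2$. The variables separate, and $P_\tau u=f_\tau(x_1,x_2)\psi_\tau(y)$. The second factor is $\psi_\tau(y)=a_\tau\exp(-b_\tau e^{-12\tau}y^2)$, where $a_\tau$ and $b_\tau$ lie between two positive constants. Thus $\int\psi_\tau\psi_{\tau'}\,dy$ is comparable to $e^{6\min\{\tau,\tau'\}}$.

For the first factor we use \eqref{ST}. We have $e^{-\tau A_+}\xi_+=e^{-\tau}(\xi_1,\xi_2-\tau\xi_1)$, and $H_\tau(\xi_+)$ converges exponentially fast to a positive definite form $H_\infty$. Hence
\[
f_\tau=\tau e^{-3\tau}f_\infty+O(e^{-3\tau})\qquad\text{in }L^2(\R^2),
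\]
where $\hat f_\infty$ is a nonzero multiple of $\xi_1e^{-H_\infty}$. The error term contributes to $P_\tau u$ a function which is bounded in $L^2$ uniformly in $\tau$. By \eqref{tail}, $(-\sA)^su\in L^2$ if and only if $\int_1^\infty\tau^{-s}e^{-3\tau}\psi_\tau\,d\tau\in L^2(\R)$. This means
\[
\int_1^\infty\!\!\int_1^\infty(\tau\tau')^{-s}e^{-3|\tau-\tau'|}\,d\tau\,d\tau'<\infty,
\]
which holds exactly when $s>\frac12$.
\end{proof}

\end{document}
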